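\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Hs}{\mathbb H^3}
\newcommand{\PSL}{\mathsf{PSL}(2,\C)}
\newcommand{\slc}{\mathfrak{sl}(2,\C)}
\newcommand{\QF}{\operatorname{QF}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\T}{\mathcal T}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\co}{\mathsf u}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}

\begin{document}

\title[Contraction, entropy and proper affine actions]{Contracting deformations, entropy and proper affine actions of quasifuchsian groups}
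\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rho$ be a quasifuchsian representation of a closed surface group which is not fuchsian. We show that $\Ad\rho$ is the linear part of a proper affine action on $\slc$, and that $\rho$ is not a critical point of entropy, if $\rho$ is weakly almost fuchsian, or has one Schwarzian derivative of norm at most $1/2$, or has one moderately bent side. We also show that the first conclusion is false in general. In every genus it fails on an open set which meets every Bers slice and is a neighborhood of almost every pair of laminations at infinity.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A deformation of a quasifuchsian $3$-manifold which shortens all closed geodesics at a definite rate does two things. It raises the entropy of the geodesic flow, and its cocycle defines a proper affine action of the surface group on $\slc\cong\R^6$. Bridgeman, Canary and Sambarino \cite{BCS} obtained such deformations by bending along the two boundary components of the convex core, when both are moderately bent. This gave them explicit neighborhoods of the Fuchsian locus on which these conclusions hold.

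In this paper we ask how far the conclusions extend. We construct contracting deformations from minimal surfaces and from Epstein surfaces, throughout the range in which the normal flow foliates the manifold. We also show that a single moderately bent side is enough. It is then natural to expect a proper affine action for every quasifuchsian representation which is not fuchsian. We disprove this, by studying the derivative of the monodromy at the fiber group of a hyperbolic mapping torus.

\medskip\noindent
{\bf Statement of results:}
Let $S$ be a closed oriented surface of genus at least two, let $\G=\pi_1(S)$, and let $\QF(S)$ be its quasifuchsian space. For $[\rho]\in\QF(S)$ we write $N_\rho=\Hs/\rho(\G)$, and $\ell_\g(\rho)$ is the translation length of $\rho(\g)$. The \emph{entropy} $h(\rho)$ is the exponential growth rate of the closed geodesics of $N_\rho$. It equals the Hausdorff dimension of the limit set $\Lambda(\rho)$. A tangent vector $v$ at $[\rho]$ is \emph{uniformly contracting} if there is $K>0$ with
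$$d\ell_\g(v)\le -K\ell_\g(\rho)\quad\text{for all }\g\in\G\setminus\{1\}.$$

Let $\Omega_\pm(\rho)$ be the components of $\hat\C\setminus\Lambda(\rho)$ and $X_\pm(\rho)$ their quotients. The Schwarzian derivative of a Riemann map onto $\Omega_\pm(\rho)$ descends to a quadratic differential $\phi_\pm(\rho)$ on $X_\pm(\rho)$. We use its supremum norm for the hyperbolic metric, so that $\|\phi_\pm\|_\infty\le 3/2$ always. Following \cite{BCS}, a Jordan domain $\Omega$ is \emph{moderately bent} if, whenever the boundary of a round disk in $\Omega$ contains distinct points $x,y\in\partial\Omega$, some circle crosses $\partial\Omega$ at $x$ and $y$ and meets it nowhere else. We call $\rho$ \emph{weakly almost fuchsian} if the marking $S\to N_\rho$ is homotopic to a minimal immersion with principal curvatures in $[-1,1]$, and \emph{almost fuchsian} if they lie in $(-1,1)$.

\begin{theorem}\label{positive}
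Suppose that $[\rho]\in\QF(S)$ is not fuchsian and satisfies one of the following conditions.
\begin{enumerate}
\item[(a)] $\rho$ is weakly almost fuchsian.
\item[(b)] $\|\phi_\nu(\rho)\|_\infty\le 1/2$ for some $\nu\in\{\pm\}$.
\item[(c)] $\Omega_\nu(\rho)$ is moderately bent for some $\nu\in\{\pm\}$.
\end{enumerate}
Then there is a uniformly contracting vector at $[\rho]$. Consequently $\Ad\rho$ is the linear part of a proper affine action of $\G$ on $\slc$, and $[\rho]$ is not a critical point of $h$.
\end{theorem}

In case (c) the entropy statement is \cite[Thm.~1.1]{BCS}, but the affine statement \cite[Thm.~1.2]{BCS} assumes that both sides are moderately bent. In particular, proper affine actions exist at all nonfuchsian points of the larger of the two neighborhoods in \cite[Cor.~1.6]{BCS}. Case (b) replaces the constant $.0739$ of \cite[Thm.~9.1]{BCS} by the Ahlfors--Weill constant $1/2$. The constants $.049$ and $1.05$ of \cite[Thms.~9.2 and 9.3]{BCS} improve as follows.

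\begin{corollary}\label{classical}
The conclusions of Theorem \ref{positive} hold if $\rho$ is not fuchsian and either $d_T\big(X_+(\rho),\overline{X_-(\rho)}\big)\le\frac12\log 2\approx .346$, or $\Lambda(\rho)$ is a $\sqrt2$-quasicircle.
\end{corollary}

In case (a) the contracting vector is the one which scales the Hopf differential of the minimal surface. This gives a monotonicity theorem.

\begin{corollary}\label{rays}
Fix a conformal structure on $S$ and a holomorphic quadratic differential $q\neq0$. Let $(\rho_s)_{0<s<s_0}$ be a smooth path of almost fuchsian representations whose minimal surfaces have this conformal structure and second fundamental form $\Re(sq)$. Then $\frac{d}{ds}\ell_\g(\rho_s)<0$ for all $\g\ne1$, and $\frac{d}{ds}h(\rho_s)>0$.
\end{corollary}

Our second result shows that some hypothesis is needed in Theorem \ref{positive}. Let $Q(X,Y)$ be the quasifuchsian representation with conformal boundary $X\sqcup\overline Y$. We compactify Teichm\"uller space $\T(S)$ by the sphere $\PML(S)$ of projective measured laminations.

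\begin{theorem}\label{negative}
For every $S$ there is a non-empty open set $W(S)\subset\QF(S)$, disjoint from the Fuchsian locus and invariant under the mapping class group, such that if $[\rho]\in W(S)$, then
\begin{enumerate}
\item every non-zero tangent vector $v$ at $[\rho]$ has $d\ell_\g(v)>0$ for some $\g$, and
\item no proper affine action of $\G$ on $\slc$ has linear part $\Ad\rho$.
\end{enumerate}
The set $W(S)$ meets every Bers slice. Moreover, there is an open set $\mathcal G\subset\PML(S)\times\PML(S)$ of full measure such that, if $(X_n,Y_n)$ converges to a point of $\mathcal G$, then $Q(X_n,Y_n)\in W(S)$ for all large $n$.
\end{theorem}

Both theorems use the following description of the representations which occur as linear parts.

\begin{theorem}\label{criterion}
If $[\rho]\in\QF(S)$ is not fuchsian, the following are equivalent.
\begin{enumerate}
\item $\Ad\rho$ is the linear part of a proper affine action of $\G$ on $\slc$.
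\item There is a uniformly contracting vector at $[\rho]$.
\item No non-zero geodesic current $\mu$ has $d\ell_\mu=0$ at $[\rho]$.
\end{enumerate}
\end{theorem}

We do not decide whether $h$ has a critical point off the Fuchsian locus. By Theorems \ref{criterion} and \ref{positive} such a point would satisfy none of (a), (b), (c) and would admit no proper affine action. Theorem \ref{negative}(1) shows that the question cannot be settled by finding, at each point, a direction in which no length increases.

\medskip\noindent
{\bf Historical background:}
The first proper affine actions of non-abelian free groups are due to Margulis \cite{Mar}. Goldman, Labourie and Margulis \cite{GLM} characterized properness in dimension three by means of invariant measures for the geodesic flow. Danciger, Gu\'eritaud and Kassel \cite{DGK1} recast this in terms of contracting vector fields, and later \cite{DGK2} used contraction to produce the first proper affine actions of hyperbolic surface groups. Criteria in higher dimension are due to Kassel and Smilga (see \cite[\S6]{BCS}), Ghosh \cite{Gho} and Sambarino \cite[\S7]{Sam}. An action is proper if $0$ is outside its normalized Margulis spectrum, and is not proper if $0$ is an interior point. Theorem \ref{criterion} is a variant of these results, and its proof follows \cite{GLM}. The additional point is the case where $0$ is on the boundary of the spectrum.

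Bowen \cite{Bow79} proved that $h$ is minimal exactly on the Fuchsian locus, and Bridgeman \cite{Bri} proved that it has no local maximum. Douba, Sambarino and Vargas Pallete \cite{DSV} find local minima of Hausdorff dimension for highly symmetric acylindrical orbifolds. Almost fuchsian manifolds and the paths in Corollary \ref{rays} go back to Uhlenbeck \cite{Uhl}; see \cite{HL} for the weak version. Sanders \cite{San} observed that the induced metric on the minimal surface shrinks along these paths, and deduced that the entropy of that \emph{surface} increases; see also Kao \cite{Kao}. His maximum principle is one step in Section \ref{smooth}. The new step is a vertical rescaling which makes the whole $3$-manifold shrink.

\section{Background}

\subsection{Cocycles and lengths}
A discrete faithful representation $\rho:\G\to\PSL$ is a smooth point of the character variety $\mathfrak X(S)$, with tangent space $H^1(\G,\Ad\rho)$ \cite{Gol}. A cocycle $\co$ defines the affine action $\g\cdot x=\Ad\rho(\g)x+\co(\g)$ on $\slc$, and every affine action with linear part $\Ad\rho$ has this form. Adding a coboundary to $\co$, or multiplying $\co$ by a non-zero complex number, changes the action by a conjugation.

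If $\rho(\g)$ is loxodromic, its complex length $\mathcal L_\g$ is holomorphic near $[\rho]$, and $\ell_\g=\Re\mathcal L_\g$. Let $H_\g\in\slc$ act by $1$ on the attracting line of $\rho(\g)$ and by $-1$ on the repelling line. If $\co$ represents $v$, then (see \cite[Prop.~6.7]{BCS})
\begin{equation}\label{variation}
d\mathcal L_\g(v)=\tr\big(\co(\g)H_\g\big).
\end{equation}
This formula defines $d\mathcal L_\g$ on the first cohomology of any group.

\begin{proposition}\label{known}
Suppose that $[\rho]\in\QF(S)$ is not fuchsian and that $v$ is uniformly contracting. Then $dh(v)>0$, and a cocycle representing $v$ defines a proper action.
\end{proposition}

The first assertion holds because $-dh(v)/h(\rho)$ lies in the closure of the set of ratios $d\ell_\g(v)/\ell_\g(\rho)$ \cite[Lemma 2.32]{Sam}. The second is the properness criterion of Kassel and Smilga, as proved in \cite[Prop.~6.6]{BCS} and applied in \cite[\S6.4]{BCS}.

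\subsection{Geodesic currents}
We use the following results of Bonahon \cite{Bon86}. Weighted closed curves are dense in the cone $\mathcal C(S)$ of geodesic currents, and the projectivization of $\mathcal C(S)$ is compact. The intersection number $i$ extends continuously to currents. For $[\rho]\in\QF(S)$, length extends to a continuous linear function $\mu\mapsto\ell_\mu(\rho)$, positive for $\mu\ne0$. It is computed by realizing the leaves of $\mu$ as geodesics of $N_\rho$ and taking the total mass of the product of $\mu$ with arclength.

Each $\ell_\g$ is a positive pluriharmonic function on $\QF(S)$. By Harnack's inequality, pointwise convergence of such functions implies local uniform convergence of all derivatives. Hence $\ell_\mu$ is pluriharmonic, and $\mu\mapsto d\ell_\mu$ is linear and continuous (compare \cite{BT}).

\subsection{The geodesic flow}
Let $(f_t)$ be the geodesic flow of $N_\rho$ on its non-wandering set $\mathcal U$. This is a compact transitive hyperbolic set. For a H\"older function $F:\mathcal U\to\C$, put $S_T(\xi)=\int_0^TF(f_t\xi)\,dt$. We need three standard facts.

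\emph{Gluing} \cite{Bow72}. There is $C=C(F)$ such that, given $k$ orbit segments, there is a closed orbit whose length and $F$-integral differ from the corresponding sums over the segments by at most $kC$.

\emph{Density} \cite{Sig}. The probability measures carried by closed orbits are dense among the invariant probability measures.

\emph{Recurrence} \cite{Atk}. For an ergodic probability preserving transformation, the Birkhoff sums of a real integrable function of mean zero return almost surely to each neighborhood of $0$ infinitely often.

\section{A criterion for proper affine actions}

In this section we prove Theorem \ref{criterion}. We begin with a lemma which uses that $\C$ has real dimension two.

\begin{lemma}\label{bounded}
Let $F:\mathcal U\to\C$ be H\"older, and suppose that $\int F\,dm=0$ for an invariant probability measure $m$. Then there are $\xi_n\in\mathcal U$ and $T_n\to\infty$ such that $S_{T_n}(\xi_n)$ is bounded.
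\end{lemma}

\begin{proof}
Let $R\subset\C$ be the compact convex set of averages of $F$ over invariant probability measures. Suppose first that $0$ is an interior point of $R$. By density, $0$ is a convex combination, with weights $t_1,\dots,t_k$, of averages over closed orbits. Follow the $i$-th orbit for time $nt_i$ and glue these $k$ segments. This gives orbits of length $n+O(1)$ with bounded integral.

Otherwise we may multiply $F$ by a unit complex number and assume that $\Re R\subset(-\infty,0]$. Gluing with $k=1$ gives $\Re S_T\le C$ for all $T\geq0$. So $U=\sup_{T\ge0}\Re S_T$ is a Borel function with values in $[0,C]$, and
$$\Re S_T+U\circ f_T\le U.$$
Both sides have the same $m$-integral, so they agree almost everywhere. Using rational $T$ and continuity, we see that almost every $\xi$ satisfies $|\Re S_T(\xi)|\le C$ for all $T\ge0$.

The limit of $\Im S_T/T$ exists almost everywhere and has mean zero. If it vanishes almost everywhere, apply recurrence to a typical ergodic component of $m$ under $f_1$. This gives a point $\xi$ as above with $\Im S_{T_n}(\xi)$ bounded for some $T_n\to\infty$. If not, there are points $\xi_+$ and $\xi_-$ as above at which the limit is positive and negative respectively. Choose $T_n^\pm\to\infty$ with $\Im S_{T_n^\pm}(\xi_\pm)=\pm n$ and glue these two segments.
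\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
The set $\{d\ell_\mu:\ell_\mu(\rho)=1\}$ is a compact convex subset of the real cotangent space at $[\rho]$, in which the covectors $d\ell_\g/\ell_\g(\rho)$ are dense. It omits $0$ exactly when some tangent vector is uniformly negative on it. So (2) and (3) are equivalent. Proposition \ref{known} shows that (2) implies (1).

Now suppose that a cocycle $\co$, with class $v$, defines a proper action. By a partition of unity there is a smooth map $s:\Hs\to\slc$ which is equivariant for this affine action. For $\xi\in T^1\Hs$, let $H(\xi)\in\slc$ act by $1$ and $-1$ on the lines given by the forward and backward endpoints of $\xi$. The smooth function
$$F(\xi)=\tr\big(ds(\xi)H(\xi)\big)$$
is $\G$-invariant. Its integral over the closed orbit of $\g$ is $\tr(\co(\g)H_\g)=d\mathcal L_\g(v)$.

We claim that $\int F\,dm\ne0$ for every invariant probability measure $m$ on $\mathcal U$. Given the claim, the averages of $F$ form a compact convex set not containing $0$. So there are $\zeta\in\C^*$ and $K>0$ with $\Re\big(\zeta\,d\mathcal L_\g(v)\big)\le-K\ell_\g(\rho)$ for all $\g$, and $\zeta v$ is uniformly contracting.

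To prove the claim, let $\xi$ lie in the preimage $\tilde{\mathcal U}$ of $\mathcal U$, and let $c$ be the geodesic with $c'(0)=\xi$. Write $x=x^++x^0+x^-$ for the decomposition of $x\in\slc$ into eigenvectors of $\operatorname{ad}H(\xi)$ with eigenvalues $2,0,-2$. Each point $o\in\Hs$ determines a norm $|\cdot|_o$ on $\slc$, equivariantly, and $|x^\pm|_{c(0)}=e^{\pm t}|x^\pm|_{c(t)}$. Since $\mathcal U$ is compact, $|ds(c'(t))|_{c(t)}$ is uniformly bounded. Hence
$$\hat s(\xi)=s(c(0))-\int_{-\infty}^0ds(c'(t))^+\,dt+\int_0^\infty ds(c'(t))^-\,dt$$
defines an equivariant map $\hat s:\tilde{\mathcal U}\to\slc$ which is bounded on compact sets. The components $\hat s^\pm$ are constant along the orbit of $\xi$, so
$$\hat s(f_T\xi)=\hat s(\xi)+\tfrac12S_T(\xi)H(\xi).$$

Let $D\subset\tilde{\mathcal U}$ be a compact set whose translates cover $\tilde{\mathcal U}$. If the claim fails, Lemma \ref{bounded} gives $\xi_n\in D$ and $T_n\to\infty$ such that the points $\hat s(f_{T_n}\xi_n)$ are bounded. Choose $\g_n$ with $f_{T_n}\xi_n\in\rho(\g_n)D$. Then $\g_n$ leaves every finite set, while $\g_n\cdot\hat s(D)$ meets a fixed bounded set. This contradicts properness.
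\end{proof}

\section{Minimal surfaces and Epstein surfaces}\label{smooth}

In this section we prove cases (a) and (b) of Theorem \ref{positive}. Both are instances of one construction.

\subsection{A family of hyperbolic metrics}
Let $g$ be a metric on $S$ with curvature $K_g$, and let $q$ be a holomorphic quadratic differential for its conformal structure. The operator $A=g^{-1}\Re q$ is self-adjoint and traceless, and it satisfies the Codazzi equation $d^\nabla A=0$. Its eigenvalues are $\pm\lambda$, where $\lambda=|q|/g$. Given $a,b\in\R$, define
$$E_r=\cosh r\,\mathrm{Id}+(a\cosh r+b\sinh r)A,\qquad G=dr^2+g(E_r\,\cdot,E_r\,\cdot)$$
on $S\times\R$. Suppose that
\begin{equation}\label{gauss}
K_g=-1-(b^2-a^2)\lambda^2.
\end{equation}

Then $G$ is hyperbolic wherever $E_r$ is invertible. Indeed, $E_r$ and $E_r'=\partial_rE_r$ are Codazzi tensors. So the level surface at height $r$ has Levi-Civita connection $E_r^{-1}\nabla E_r$ and curvature $K_g/\det E_r$, and its shape operator $E_r^{-1}E_r'$ satisfies the Codazzi equation. The Gauss equation for ambient curvature $-1$ is $K_g=\det E_r'-\det E_r$, which is \eqref{gauss}. Finally, $E_r''=E_r$ says that planes containing $\partial_r$ have curvature $-1$.

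Suppose in addition that
\begin{equation}\label{small}
b\ne0,\qquad q\ne0,\qquad (|a|+|b|)\lambda\le1\ \text{ on } S.
\end{equation}
Since $|\sinh r|<\cosh r$, every $E_r$ is then positive definite. As $r$ is proper and $1$-Lipschitz, $G$ is a complete hyperbolic metric on $S\times\R$.

\begin{proposition}\label{contract}
Assume \eqref{gauss} and \eqref{small}, and suppose that the holonomy $\rho$ of $G$ is quasifuchsian. For small $t$ there is a locally unique smooth family of metrics $g_t=e^{2u_t}g$, with $u_0=0$, such that $(g_t,q,a,(1+t)b)$ satisfies \eqref{gauss}. The resulting path of holonomies $\rho_t$ has a uniformly contracting tangent vector at $t=0$.
\end{proposition}

\begin{proof}
Put $b_t=(1+t)b$. Replacing $g$ by $e^{2u}g$ replaces $A$ by $e^{-2u}A$, so the equation to be solved is
$$\Delta_g u=K_g+e^{2u}+(b_t^2-a^2)\lambda^2e^{-2u}.$$
Its linearization in $u$ at $(t,u)=(0,0)$ is $\Delta_g-P$, where $P=2-2(b^2-a^2)\lambda^2$. By \eqref{small} we have $P\ge0$, and $P=2$ at the zeros of $q$. So $\Delta_g-P$ is invertible, and the implicit function theorem gives $u_t$. Its derivative $\dot u$ at $t=0$ satisfies
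$$\Delta_g\dot u-P\dot u=2b^2\lambda^2.$$
If $\dot u$ had a non-negative maximum, it would be constant by the strong maximum principle. This is impossible, since the right side is positive somewhere. Thus $\dot u<0$ everywhere.

Choose $R$ so that $S\times(-R,R)$ contains the convex core of $G$. For small $t$ the new data define a hyperbolic metric $G_t$ on $S\times(-R,R)$. These metrics, and hence their holonomies $\rho_t$, depend smoothly on $t$. Let $v$ be the tangent vector to $[\rho_t]$ at $t=0$.

Define $\varphi_t:\R\to\R$ by $\sinh\varphi_t(r)=e^{-t}\sinh r$. This is the flow of $-\tanh r\,\partial_r$. Let $\hat G_t$ be the pullback of $G_t$ by $(x,r)\mapsto(x,\varphi_t(r))$. We show that $\hat G_t$ is strictly decreasing at $t=0$.

At a point of $S$, take a $g$-orthonormal basis of eigenvectors of $A$. Together with $\partial_r$ they are orthogonal for every $\hat G_t$. The length of $\partial_r$ is $\varphi_t'(r)$, whose $t$-derivative at $0$ is $-\cosh^{-2}r<0$. The eigenvector with eigenvalue $k=\pm\lambda$ has length $m_t(k,\varphi_t(r))$, where
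$$m_t(k,r)=e^{u_t}\cosh r+e^{-u_t}k\,(a\cosh r+b_t\sinh r).$$
Therefore
\begin{align*}
\frac{d}{dt}\Big|_{t=0}m_t(k,\varphi_t(r))
&=\dot u\,m_0(-k,r)+kb\sinh r-\tanh r\,\big((1+ka)\sinh r+kb\cosh r\big)\\
&=\dot u\,m_0(-k,r)-(1+ka)\sinh r\tanh r.
\end{align*}
This is negative, because $\dot u<0$, $m_0(-k,r)>0$ and $1+ka\ge0$. By compactness there is $K>0$ such that $\frac{d}{dt}\big|_{t=0}\hat G_t\le-2KG$ on the convex core.

Let $c$ be the closed $G$-geodesic representing $\g$. The developing map of $\hat G_t$ sends a lift of $c$ to a path joining a point to its image under $\rho_t(\g)$. So $\ell_\g(\rho_t)$ is at most the $\hat G_t$-length of $c$, with equality at $t=0$. The two functions thus have the same derivative at $0$, and $d\ell_\g(v)\le-K\ell_\g(\rho)$.
\end{proof}

\subsection{Applications}

\begin{proof}[Proof of Theorem \ref{positive} in cases (a) and (b)]
By Proposition \ref{known} it is enough to find data as in Proposition \ref{contract} with holonomy $\rho$.

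In case (a), let $g$ be the induced metric on the minimal surface. Its second fundamental form is $\Re q$ for a holomorphic quadratic differential $q$, and $q\ne0$ since $\rho$ is not fuchsian. Take $a=0$ and $b=1$. Then \eqref{gauss} is the Gauss equation and \eqref{small} is the bound on the principal curvatures. The metric $G$ is the pullback of the metric of $N_\rho$ by the normal exponential map, so it has holonomy $\rho$.

In case (b), let $g$ be the hyperbolic metric on $X_\nu(\rho)$. Epstein \cite{Eps} showed that a neighborhood of the end of $N_\rho$ facing $X_\nu(\rho)$ is isometric to $S\times[r_0,\infty)$ with the metric
$$dr^2+g\big((\cosh r\,\mathrm{Id}+e^{-r}A)\,\cdot\,,(\cosh r\,\mathrm{Id}+e^{-r}A)\,\cdot\,\big),\qquad A=g^{-1}\Re q,$$
where $q$ is $\phi_\nu(\rho)$ up to sign (see also \cite{KS,BBB}). This is $G$ with $a=1$ and $b=-1$, so $G$ has holonomy $\rho$. Equation \eqref{gauss} reads $K_g=-1$, and \eqref{small} reads $0<\|\phi_\nu(\rho)\|_\infty\le1/2$.
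\end{proof}

\begin{proof}[Proof of Corollary \ref{rays}]
Apply Proposition \ref{contract} to the induced metric at parameter $s$, with $a=0$ and $b=s$. By local uniqueness the resulting path is $t\mapsto\rho_{(1+t)s}$. So $\frac{d}{ds}[\rho_s]$ is uniformly contracting, and Proposition \ref{known} applies.
\end{proof}

\section{One moderately bent side}

In this section we prove case (c) of Theorem \ref{positive}. Let $X$ be the component of the boundary of the convex core which faces $\Omega_\nu(\rho)$, with its intrinsic hyperbolic metric. Let $\beta$ be its bending lamination. We use two earlier results.

The first is \cite[Lemma 5.2]{BCS}. If $\Omega_\nu(\rho)$ is moderately bent, there is a tangent vector $w$ at $[\rho]$, the infinitesimal bending along $\beta$, with the following property. For each $\delta\in(0,\pi/2)$ there is $C_\delta>0$ such that
\begin{equation}\label{bend}
d\ell_\g(w)\le-C_\delta\, i_\delta(\g,\beta)\quad\text{for all }\g.
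\end{equation}
Here $i_\delta$ is the part of the intersection number coming from crossings on $X$ with angle in $[\delta,\pi-\delta]$.

The second concerns the Thurston metric on $\Omega_\nu(\rho)$, which at each point is the minimum of the hyperbolic metrics of the round disks in $\Omega_\nu(\rho)$ containing that point. It is continuous, and its quotient is the surface obtained by grafting $X$ along $\beta$. The length of the homotopy class of $\g$ in this metric is at most $\ell_\g(X)+i(\g,\beta)$ (see \cite{KP} and \cite[\S3]{McM}). When $\beta$ is a weighted curve one sees this by following the geodesic of $X$ and crossing the inserted cylinder orthogonally; the general case follows by continuity.

\begin{proof}[Proof of Theorem \ref{positive} in case (c)]
By Theorem \ref{criterion} and Proposition \ref{known}, it suffices to show that no current $\mu\ne0$ has $d\ell_\mu=0$ at $[\rho]$. Suppose that $\mu$ is such a current.

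We first show that $i(\mu,\beta)=0$. If not, then for some $\delta$ the open set of crossings with angle in $(\delta,\pi-\delta)$ has positive measure for $\mu\times\beta$. If weighted closed curves $\mu_n$ converge to $\mu$, then $\liminf i_\delta(\mu_n,\beta)>0$. So \eqref{bend} gives $d\ell_\mu(w)<0$, a contradiction.

It follows that each leaf of $\mu$ on $X$ is a leaf of $\beta$ or lies in a totally geodesic piece of $X$. Each leaf is therefore a geodesic of $N_\rho$, and $\ell_\mu(\rho)=\ell_\mu(X)$.

For $Y\in\T(S)$, let $B(Y)$ be the holonomy of the pleated surface obtained by bending $Y$ along $\beta$, in the direction for which $B(X)=[\rho]$. The map $B$ is real analytic \cite{Bon96}, so $B(Y)$ is quasifuchsian for $Y$ near $X$. Pleated maps are $1$-Lipschitz, so $\ell_\mu(B(Y))\le\ell_\mu(Y)$, and we have just seen that equality holds at $Y=X$. The two sides thus have the same derivative at $X$. Hence $X$ is a critical point of $\ell_\mu$ on $\T(S)$.

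Any two points of $\T(S)$ are joined by a Weil--Petersson geodesic, and lengths of closed curves are convex along such geodesics \cite{Wol}. Passing to the limit, $\ell_\mu$ is convex along them too. So $X$ is a global minimum of $\ell_\mu$ on $\T(S)$.

On the other hand, $\Omega_\nu(\rho)$ is not a round disk. By the Schwarz lemma and cocompactness, there is $\kappa<1$ such that its hyperbolic length element is at most $\kappa$ times that of the Thurston metric. Thus $\ell_\g(X_\nu(\rho))\le\kappa\big(\ell_\g(X)+i(\g,\beta)\big)$ for all $\g$. By continuity,
$$\ell_\mu(X_\nu(\rho))\le\kappa\,\ell_\mu(X)<\ell_\mu(X),$$
which is a contradiction.
\end{proof}

\section{Quasifuchsian groups with no proper affine deformation}

In this section we prove Theorem \ref{negative}. At a fixed point of a mapping class, the directions in which no length increases form an invariant convex cone. If this cone is non-zero, the derivative of the mapping class has a real eigenvalue. We exhibit a fixed point at which it has none.

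\subsection{Lengths detect tangent vectors}
The next lemma shows that the cone contains no line. For quasifuchsian groups it is known (compare \cite{Bri,Sam}). We need it for a doubly degenerate group, so we give a proof.

\begin{lemma}\label{span}
Let $\rho:\G\to\PSL$ be discrete and faithful, without parabolics, and with limit set not contained in a circle. If $v\in H^1(\G,\Ad\rho)$ and $d\ell_\g(v)=0$ for all $\g\neq1$, then $v=0$.
\end{lemma}

\begin{proof}
Fix $\g_0\ne1$. Choose a smooth path $\rho_t$ tangent to $v$ such that $\rho_t(\g_0)=\pm\operatorname{diag}(\theta_t,\theta_t^{-1})$ with $|\theta_t|>1$. Let $a_t(\eta)$ and $d_t(\eta)$ be the diagonal entries of $\rho_t(\eta)$, defined up to sign. Then
$$\tr\rho_t(\g_0^n\eta)=\pm\theta_t^n\big(a_t(\eta)+\theta_t^{-2n}d_t(\eta)\big).$$
If $a_0(\eta)\ne0$, it follows that $\ell_{\g_0^n\eta}(\rho_t)-n\ell_{\g_0}(\rho_t)$ converges to $\log|a_t(\eta)|^2$ in the $C^1$ topology near $t=0$. So $\frac{d}{dt}\big|_{t=0}|a_t(\eta)|^2=0$. This also holds if $a_0(\eta)=0$.

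Let $\tau_t(\eta)$ be the map $M\mapsto\rho_t(\eta)M\rho_t(\eta)^*$ on the space $\R^4$ of Hermitian matrices. There is a non-zero linear functional $f$ on $\End(\R^4)$ with $|a_t(\eta)|^2=f(\tau_t(\eta))$. Extend $\tau_t$ to the group algebra $\R\G$, and let $\dot\tau$ be its derivative at $0$. Then $f\circ\dot\tau=0$.

The group $\tau_0(\G)$ is Zariski dense in $\mathsf{SO}(3,1)$, so $\tau_0(\R\G)=\End(\R^4)$ by Burnside's theorem. By the product rule, $\dot\tau(\ker\tau_0)$ is a two-sided ideal of $\End(\R^4)$. Since $f$ vanishes on it, it is zero. Hence $\dot\tau=\partial\circ\tau_0$ for a derivation $\partial$ of $\End(\R^4)$. Every such derivation is inner, so the image of $v$ in $H^1(\G,\End(\R^4))$ is zero. As $\mathfrak{so}(3,1)\cong\slc$ is a direct summand of this module, $v=0$.
\end{proof}

\subsection{A monodromy with no real eigenvalue}
Let $O$ be the torus with one cone point of order two, with orbifold group
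$$\Pi=\langle\sa,\sbb\mid[\sa,\sbb]^2\rangle.$$
The permutations $\sa\mapsto(1234)$ and $\sbb\mapsto(13)$ send $[\sa,\sbb]$ to $(13)(24)$. They define a four-fold cover of $O$ by a closed surface of genus two. Every $S$ covers the genus two surface, so we may regard $\G$ as a subgroup of finite index in $\Pi$.

The automorphism $\psi(\sa)=\sa^3\sbb$, $\psi(\sbb)=\sa^2\sbb$ of $\Pi$ is induced by a linear Anosov map of the torus, of trace $4$. Apply Thurston's hyperbolization theorem \cite{Thu} to a finite manifold cover of the mapping torus, and use Mostow rigidity. We obtain a discrete faithful representation $\sigma:\Pi\to\PSL$, without parabolics and with limit set $\hat\C$, such that $\sigma\circ\psi$ is conjugate to $\sigma$. Thus $\psi$ acts on $H^1(\Pi,\Ad\sigma)$ by an invertible complex linear map $\Psi$, and
\begin{equation}\label{permute}
d\ell_\g\circ\Psi=d\ell_{\psi(\g)}
\end{equation}
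for every $\g\in\Pi$ of infinite order.

\begin{lemma}\label{eigen}
The map $\Psi$ has no real eigenvalue.
\end{lemma}

\begin{proof}
Lift $\sigma(\sa)$ and $\sigma(\sbb)$ to $A,B\in\mathsf{SL}(2,\C)$, and put $(x,y,z)=(\tr A,\tr B,\tr AB)$. These numbers are non-zero, since the three elements are loxodromic. The commutator has order two in $\PSL$, so its trace $x^2+y^2+z^2-xyz-2$ is zero.

The three traces are coordinates on the character variety of the free group. They identify $H^1(\Pi,\Ad\sigma)$ with the kernel of $dI$, where $I=x^2+y^2+z^2-xyz$. In these coordinates $\psi$ acts by
$$\Phi(x,y,z)=(w_2,\,w_1,\,w_1w_2-x),\qquad w_1=xz-y,\quad w_2=xw_1-z.$$
This is the composition of two copies of $(x,y,z)\mapsto(x,z,xz-y)$ followed by $(x,y,z)\mapsto(z,y,yz-x)$. So $\Phi$ preserves $I$ and has Jacobian determinant $1$.

At our point, $\Phi(x,y,z)=(\epsilon_1x,\epsilon_2y,\epsilon_1\epsilon_2z)$ for some signs $\epsilon_i$. If $\epsilon_2=-1$ then $xz=0$, so $\epsilon_2=1$. Replacing $B$ by $-B$ changes $\epsilon_1$, so we may assume that $\epsilon_1=1$. Thus $w_1=y$ and $w_2=x$, that is, $xz=2y$ and $z=x(y-1)$. With $p=y-1$ we have
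$$z=px,\qquad px^2=2(p+1).$$
The equation $I=2$ becomes $x^2(1+p^2)-(p+1)^2=2$, and hence
$$p^3-p+2=0.$$
This cubic has exactly one real root $p_0$, and $p_0\in(-2,-1)$. If $p=p_0$, then $y\in(-1,0)$ and $B$ is elliptic. So $p$ is not real, and $|p|^2=2/|p_0|>1$.

Since $\partial_zI=2z-xy=x(p-1)\ne0$, the kernel of $dI$ is a plane. The derivative $D\Phi$ restricts to $\Psi$ on this plane and is the identity on the quotient line. Its trace is
\begin{align*}
\partial_xw_2+\partial_yw_1+\partial_z(w_1w_2)&=(2xz-y)-1+\big(xw_2+(x^2-1)w_1\big)\\
&=2y-1+(1+y)x^2\;=\;4p+7+4/p.
\end{align*}
Therefore $\det\Psi=1$ and $\tr\Psi=6+4(p+p^{-1})$. This trace is not real, because $p\notin\R$ and $|p|\ne1$. The eigenvalues of $\Psi$ are reciprocal, so neither is real.
\end{proof}

\begin{proposition}\label{fiber}
Let $\rho_\infty=\sigma|_\G$. If $v\in H^1(\G,\Ad\rho_\infty)$ and $d\ell_\g(v)\le0$ for all $\g\in\G\setminus\{1\}$, then $v=0$.
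\end{proposition}

\begin{proof}
Let $\G_0\subset\G$ be a normal subgroup of finite index in $\Pi$. Restriction identifies $H^1(\Pi,\Ad\sigma)$ with the $\Pi/\G_0$-invariant part of $H^1(\G_0,\Ad\sigma)$. Let $\mathcal K$ be the set of classes in $H^1(\Pi,\Ad\sigma)$ on which $d\ell_\g\le0$ for every $\g\in\Pi$ of infinite order.

This is a closed convex cone. It is $\Psi$-invariant by \eqref{permute}, and it contains no line by Lemma \ref{span} applied to $\G_0$. If $\mathcal K\ne\{0\}$, it has a compact convex cross-section. Brouwer's theorem then gives an eigenvector of $\Psi$ with positive eigenvalue, contrary to Lemma \ref{eigen}. So $\mathcal K=\{0\}$.

Let $\bar v\in H^1(\Pi,\Ad\sigma)$ be the sum of the $\Pi/\G_0$-translates of $v|_{\G_0}$. For $\g\in\G_0\setminus\{1\}$,
$$d\ell_\g(\bar v)=\sum_{\eta\in\Pi/\G_0}d\ell_{\eta\g\eta^{-1}}(v)\le0.$$
Every element of $\Pi$ has a power in $\G_0$, so $\bar v\in\mathcal K$ and $\bar v=0$. All terms of the sum are non-positive, so they all vanish. Taking powers, $d\ell_\g(v)=0$ for all $\g\in\G\setminus\{1\}$, and Lemma \ref{span} gives $v=0$.
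\end{proof}

\subsection{Proof of Theorem \ref{negative}}
Let $W(S)$ be the set of nonfuchsian points of $\QF(S)$ with property (1). It is invariant under the mapping class group. Property (2) follows from (1) and Theorem \ref{criterion}.

Suppose that (1) holds at a smooth point of $\mathfrak X(S)$ where all non-trivial elements are loxodromic. By compactness of the unit sphere of the tangent space, finitely many elements $\g$ suffice in (1). The same elements then work at all nearby points. So $W(S)$ is open. By Proposition \ref{fiber}, the same argument gives a neighborhood $\mathcal N$ of $[\rho_\infty]$ in $\mathfrak X(S)$, disjoint from the Fuchsian locus, with
$$\mathcal N\cap\QF(S)\subset W(S).$$
Complex conjugation preserves every $\ell_\g$, so we may assume that $\mathcal N$ also contains the complex conjugate of $[\rho_\infty]$.

Some positive power $\psi_0$ of $\psi$ preserves $\G$ and is a pseudo-Anosov class on $S$. Let $\mu_+$ and $\mu_-$ be its attracting and repelling laminations. Their supports are the ending laminations of $\rho_\infty$. Suppose that $X_n\to[\mu_+]$ and $Y_n\to[\mu_-]$. We claim that $Q(X_n,Y_n)\in\mathcal N$ for large $n$.

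By the double limit theorem \cite{Thu}, every subsequence has a further subsequence converging to a discrete faithful representation $\rho'$. By \cite[Thm.~2.2]{Thu}, there are measured laminations converging to $\mu_+$ whose lengths on $X_n$ tend to zero, and likewise for $\mu_-$ and $Y_n$. Lengths in $Q(X_n,Y_n)$ are at most twice the lengths on either conformal boundary component. So Brock's continuity theorem \cite{Bro} shows that $\mu_+$ and $\mu_-$ are unrealizable in $N_{\rho'}$. As they are minimal and filling, their supports are the two ending laminations of $\rho'$. By the ending lamination theorem \cite{BCM}, $[\rho']$ is $[\rho_\infty]$ or its complex conjugate. This proves the claim.

In particular, for any $X\in\T(S)$ we have $Q(\psi_0^nX,\psi_0^{-n}X)\in W(S)$ for large $n$. By invariance, $Q(X,\psi_0^{-2n}X)$ and $Q(\psi_0^{2n}X,X)$ lie in $W(S)$. So $W(S)$ meets every Bers slice.

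Finally, let $\mathcal G$ be the set of pairs in $\PML(S)\times\PML(S)$ which have a neighborhood, in the product of the two compactifications, whose intersection with $\T(S)\times\T(S)$ is mapped by $Q$ into $W(S)$. This set is open and invariant, and it contains $([\mu_+],[\mu_-])$ by the claim. The mapping class group acts ergodically on $\PML(S)\times\PML(S)$ for the Lebesgue measure class \cite{Mas}. Hence $\mathcal G$ has full measure.\qed

\section{Bounds in terms of quasiconformal distortion}

It remains to translate case (b) of Theorem \ref{positive}. We use the theorem of K\"uhnau and Lehto (see \cite[Ch.~II]{Leh}). In our normalization, it says that a conformal map of the disk with a $K$-quasiconformal extension to $\hat\C$ has Schwarzian norm at most $\frac32\cdot\frac{K-1}{K+1}$. This is at most $1/2$ when $K\le2$.

\begin{proof}[Proof of Corollary \ref{classical}]
Suppose that $d_T\big(X_+(\rho),\overline{X_-(\rho)}\big)\le\frac12\log2$. Lifting the Teichm\"uller map gives a $2$-quasiconformal extension of the Riemann map onto $\Omega_+(\rho)$.

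Suppose instead that $\Lambda(\rho)$ is the image of a circle under a $\sqrt2$-quasiconformal homeomorphism of $\hat\C$. Conjugating inversion in the circle by this homeomorphism gives a $2$-quasiconformal reflection in $\Lambda(\rho)$. Reflecting the Riemann map again gives a $2$-quasiconformal extension.

In both cases $\|\phi_+(\rho)\|_\infty\le1/2$, and Theorem \ref{positive} applies.
\end{proof}

\end{document}
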